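\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,sectsty}
\usepackage[letterpaper,hmargin=1.0in,vmargin=1.0in]{geometry}

\sectionfont{\large}
\subsectionfont{\normalsize}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Pr}{\mathrm P}
\newcommand{\E}{\mathbb E}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}

\title{On giant components and treewidth in the layers model:\\ a proof by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Order the vertices of a graph $G$ at random, and let $T_3(G)$ be the subgraph induced on the vertices that come after at most two of their neighbors. Feige, Hermon and Reichman proved that for suitable $3$-regular graphs on $n$ vertices, $T_3(G)$ has with high probability a connected component of size $\Omega(n)$ and treewidth $\Omega(n)$. Their proof rests on the Molloy--Reed theorem and on percolation in the configuration model.

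We give a short elementary proof that yields both conclusions at once, with exponentially small probability of failure. Once its isolated vertices are discarded, $T_3(G)$ has average degree bounded away from $2$ from above. If the small subgraphs of $G$ are sparser than that, linear treewidth follows. The only external tool is the bounded differences inequality.
\end{abstract}

\section{Introduction}

Let $G(V,E)$ be a finite graph whose vertices receive independent \emph{ages}, each uniform in $[0,1]$. Sorting by age gives a uniformly random ordering of $V$. The $k$th \emph{layer} $L_k(G)$ consists of the vertices with exactly $k-1$ younger neighbors, and $T_k(G)$ is the subgraph induced on $L_1(G)\cup\dots\cup L_k(G)$. This is the \emph{layers model}. If $G$ is $3$-regular, then $T_3(G)$ is what remains after deleting every vertex that is older than all of its neighbors.

We are interested in the components of $T_3(G)$ and in their treewidth. (A \emph{tree decomposition} of a graph assigns a set of vertices, called a \emph{bag}, to each node of a tree. The two ends of each edge must share a bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The \emph{treewidth} $\tw$ is the least $w$ for which there is a tree decomposition with all bags of size at most $w+1$.)

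The graph $T_2(G)$ is always a forest. Feige, Hermon and Reichman \cite[Theorem 1.2]{FHR} showed that one more layer can produce a giant component and linear treewidth, with probability $1-o(1)$, along an infinite sequence of $3$-regular graphs. We prove their theorem in the following form.

\begin{theorem}
\label{thm:main}
There is a constant $\delta>0$ such that for every sufficiently large $n$ divisible by $6$, some simple $3$-regular graph $G$ on $n$ vertices has the following property. With probability at least $1-e^{-\delta n}$ over the ages, $T_3(G)$ has a connected component with at least $\delta n$ vertices and treewidth at least $\delta n$.
\end{theorem}

The reason is an edge count. In a $3$-regular graph we expect to delete $n/4$ vertices. No two of them are adjacent, so they take $3n/4$ of the $3n/2$ edges with them. Thus $T_3$ is expected to have $3n/4$ vertices and $3n/4$ edges. If $G$ has no triangles, a constant fraction of these vertices are isolated in $T_3$, and discarding them pushes the ratio of edges to vertices above $1.01$. On the other hand, $G$ can be chosen so that this ratio is at most $1.005$ on all sets of up to $\gamma n$ vertices, for a constant $\gamma>0$. The next lemma turns such a gap into treewidth. We write $m(S)$ for the number of edges of $G$ with both ends in $S$.

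\begin{lemma}
\label{lem:tw}
Let $G$ be a graph of maximum degree at most $3$, and let $0<a<b$ and $s>0$. Suppose that $m(S)\le a|S|$ for every vertex set $S$ with $|S|\le s$. Then every vertex set $U$ with $m(U)>b|U|$ satisfies
\[
\tw(G[U])+1>\frac{(b-a)s}{3}.
\]
\end{lemma}

The giant component needs no separate argument, since a component of large treewidth has many vertices. The whole proof is in Section~\ref{sec:proof}; we have not tried to optimize its constants. Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main}, shows that the proof also covers the graphs used in \cite{FHR}, and almost all $3$-regular graphs.

\subsection{Related work}

The proof in \cite{FHR} takes $G$ to be a cycle plus a random perfect matching. The first two layers of the cycle form a collection of arcs, and contracting these arcs leads to an auxiliary configuration model. Its degree sequence is estimated closely enough to apply the theorem of Molloy and Reed \cite{MR}, which supplies the giant component. The treewidth bound takes two further steps. Percolation results for the configuration model \cite{Fount,Janson} are used to show that a giant component survives random vertex deletions except with exponentially small probability. A two-stage exposure argument then excludes small separators. None of these steps is used here.

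Hermon \cite{Hermon} later proved that $T_3$ has a giant component in random graphs with any bounded degree sequence of minimum degree at least $3$. His proof builds on a weighted second moment analysis of $T_3$ on trees. That theorem treats more general degrees than ours, and concerns the size of the component rather than its treewidth.

Edge counts in the layers model go back to Feige and Reichman \cite{FR}. They observed that $T_3$ has in expectation no more edges than vertices, and used this to approximate its largest independent set. Our proof starts from the fact that their inequality is an equality for $3$-regular graphs.

The other ingredients are known in substance. The sparsity of small subgraphs of random graphs is a standard first moment estimate. Janson and Thomason \cite{JT} used it to study the fragmentation of random regular graphs, and a form of it appears in recent work of Cs\'oka, Mester and Pete \cite{CMP} on factor of i.i.d.\ percolation. Krivelevich \cite{Kri} proved that a bounded degree graph that is denser than all of its small subgraphs contains a large expander. Up to constants, his theorem implies Lemma~\ref{lem:tw}. Our direct proof of the lemma borrows his device of passing to a minimal dense set, and combines it with the usual way of finding a separating bag in a tree decomposition \cite{RS}. The graphs we construct are random lifts of $K_{3,3}$ in the sense of Amit and Linial \cite{AL}. What we add is the observation that discarding isolated vertices already makes $T_3$ dense enough for this approach.

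\subsection{Preliminaries}

The subgraph of $G$ induced on $U$ is $G[U]$, and $N(v)$ is the set of neighbors of $v$. An edge \emph{meets} a set if at least one of its ends lies in the set. We use three immediate properties of treewidth: it does not increase on passing to a subgraph, it is attained by some connected component, and it is smaller than the number of vertices. We also use the bounded differences inequality \cite{McD}.

\begin{lemma}
\label{lem:mcd}
Let $Z$ be a function of $n$ independent random variables, and suppose that changing any one of them changes $Z$ by at most $D$. Then $\Pr[Z\le \E Z-t]\le \exp(-2t^2/(D^2n))$ for every $t>0$.
\end{lemma}

\section{Linear treewidth in the first three layers}
\label{sec:proof}

We first prove Lemma~\ref{lem:tw}. We then verify its two hypotheses, one for $G$ and one for $T_3(G)$.

\begin{proof}[Proof of Lemma~\ref{lem:tw}]
Passing to a subset, we may assume that $U$ is inclusion-minimal with $m(U)>b|U|$. Then $|U|>s$. By minimality, for every nonempty $W\subseteq U$ the number of edges of $G[U]$ that meet $W$ is
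\begin{equation}
\label{eq:meet}
m(U)-m(U\setminus W)>b|U|-b|U\setminus W|=b|W|.
\end{equation}

Root an optimal tree decomposition of $G[U]$. For a node $t$, let $W_t$ be the union of the bags of $t$ and its descendants. The root has $W_t=U$, so there is a deepest node $t$ with $|W_t|>s$. Let $B$ be its bag, and put $S_c=W_c\setminus B$ for each child $c$ of $t$. Then $|S_c|\le s$, and the sets $S_c$ cover $W_t\setminus B$.

A vertex of $S_c$ is not in $B$, so it appears only in bags of the subtree rooted at $c$. Hence the sets $S_c$ are disjoint, and every edge of $G[U]$ that meets $W_t$ either meets $B$ or lies inside some $S_c$. By \eqref{eq:meet},
\[
b|W_t|<3|B|+\sum_c m(S_c)\le 3|B|+a|W_t|.
\]
Therefore $\tw(G[U])+1\ge|B|>(b-a)s/3$.
\end{proof}

\subsection{Graphs whose small subgraphs are sparse}

Fix $\gamma=100^{-200}$. Call an $n$-vertex graph \emph{locally sparse} if $m(S)\le 1.005|S|$ whenever $|S|\le\gamma n$.

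\begin{lemma}
\label{lem:sparse}
For every sufficiently large $n$ divisible by $6$ there is a simple, bipartite, $3$-regular, locally sparse graph on $n$ vertices.
\end{lemma}

\begin{proof}
Replace each vertex of $K_{3,3}$ by a set of $n/6$ vertices, and each edge by an independent uniformly random perfect matching between the two corresponding sets. The resulting graph $G(V,E)$ is simple, bipartite and $3$-regular. Given that fewer than $n/12$ specified pairs are edges, a further pair is an edge with probability at most $1/(n/6-n/12)$. Hence
\begin{equation}
\label{eq:spread}
\Pr[F\subseteq E]\le (12/n)^{k}\quad\text{for every set $F$ of $k\le n/12$ pairs of vertices.}
\end{equation}

Put $a=1.005$. A set of $j\le\gamma n$ vertices that violates local sparsity spans at least $k=\lfloor aj\rfloor+1$ edges, and $aj<k\le 2j\le n/12$. Use $\binom{x}{y}\le(ex/y)^y$, $6ej/n<1$ and $e(6e)^a<50$. The probability that such a set of size $j$ exists is at most
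\[
\binom nj\binom{\binom j2}{k}\Big(\frac{12}{n}\Big)^{k}
\le\Big(\frac{en}{j}\Big)^{j}\Big(\frac{6ej}{n}\Big)^{k}
\le\Big(\frac{en}{j}\Big)^{j}\Big(\frac{6ej}{n}\Big)^{aj}
\le\bigg(50\Big(\frac jn\Big)^{1/200}\bigg)^{j}.
\]
The last expression is at most $2^{-j}$ by the choice of $\gamma$, and for fixed $j$ it tends to $0$ as $n\to\infty$. By dominated convergence its sum over $1\le j\le\gamma n$ tends to $0$. So $G$ is locally sparse with probability $1-o(1)$.
\end{proof}

\subsection{Counting the edges of $T_3$}

\begin{lemma}
\label{lem:dense}
Let $G(V,E)$ be a simple, triangle-free, $3$-regular graph on $n$ vertices. With probability at least $1-\exp(-10^{-9}n)$, the graph $T_3(G)$ contains a vertex set $U$ with $m(U)>1.01|U|$.
\end{lemma}

\begin{proof}
Let $L=L_4(G)$ be the set of vertices that are strictly older than all three of their neighbors, so that $T_3(G)=G[V\setminus L]$. Let $I$ be the set of vertices $v$ with $N(v)\subseteq L$, and put $U=V\setminus(L\cup I)$. Since $L$ is an independent set, it is disjoint from $I$ and exactly $3|L|$ edges meet it. Every edge that meets $I$ also meets $L$. Thus $|U|=n-|L|-|I|$ and $m(U)=3n/2-3|L|$, and
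\[
Z:=m(U)-1.01|U|=0.49\,n-1.99\,|L|+1.01\,|I|.
\]

For every vertex $v$ we have $\Pr[v\in L]=1/4$. The ball of radius $2$ around $v$ has at most $10$ vertices, so with probability at least $1/\binom{10}{3}=1/120$ its three oldest vertices are the neighbors of $v$. These three are pairwise nonadjacent, because $v$ lies in no triangle, and all their neighbors are in the ball. So in this event all three belong to $L$, and $v\in I$. It follows that
\begin{equation}
\label{eq:mean}
\E Z\ge\Big(0.49-\frac{1.99}{4}+\frac{1.01}{120}\Big)n=\frac{11\,n}{12000}>0.0009\,n.
\end{equation}

Changing the age of one vertex affects membership in $L$ only within distance $1$ of it, and membership in $I$ only within distance $2$. It therefore changes $Z$ by at most $4\cdot1.99+10\cdot1.01<20$. Lemma~\ref{lem:mcd} with $D=20$ and $t=0.0009\,n$ gives $\Pr[Z\le0]\le\exp(-10^{-9}n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

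Fix a graph $G$ as in Lemma~\ref{lem:sparse}. It is bipartite and hence triangle-free, so with probability at least $1-\exp(-10^{-9}n)$ there is a set $U$ as in Lemma~\ref{lem:dense}. In that event, Lemma~\ref{lem:tw} with $a=1.005$, $b=1.01$ and $s=\gamma n$ gives $\tw(G[U])+1>\gamma n/600$. As $G[U]$ is a subgraph of $T_3(G)$, some connected component $K$ of $T_3(G)$ satisfies
\[
|V(K)|\ge\tw(K)+1>\gamma n/600 .
\]
The theorem follows with $\delta=\gamma/1000$. \qed

\section{Other random $3$-regular graphs}
\label{sec:other}

Lifts were convenient because they have no parallel edges and no triangles. The same proof applies to the more familiar models.

\begin{corollary}
\label{cor:other}
Let $n$ be even. Let $G$ be either a uniformly random simple $3$-regular graph on $n$ vertices, or an $n$-cycle together with a uniformly random perfect matching that shares no edge with it. With probability $1-o(1)$, the graph $G$ has the property stated in Theorem~\ref{thm:main}.
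\end{corollary}

\begin{proof}
In each case $G$ is a random multigraph conditioned on being simple. In the first case this multigraph is the configuration model, which is simple with probability tending to $e^{-2}$ \cite{Bol}. In the second case, after relabeling the vertices at random, it is the union of a uniform Hamilton cycle and an independent uniform perfect matching. Every factorial moment of the number of their common edges tends to $1$, so the union is simple with probability tending to $e^{-1}$. Hence events of probability $o(1)$ still have probability $o(1)$ after the conditioning.

Both multigraphs satisfy \eqref{eq:spread}. In the configuration model, $k$ given pairs are all edges with probability at most $(9/(3n-2k))^k$. In the second model, $i\le k$ given pairs all lie in the cycle with probability at most $(2/(n-2k))^i$, and all lie in the matching with probability at most $(1/(n-2k))^i$. Summing over the ways to split $F$ between the cycle and the matching gives $(3/(n-2k))^k$. For $k\le n/12$, both bounds are at most $(12/n)^k$.

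The union bound in Lemma~\ref{lem:sparse} used only \eqref{eq:spread}, so $G$ is locally sparse with probability $1-o(1)$. By \eqref{eq:spread} the expected number of vertex triples that span a triangle is $O(1)$, so with probability $1-o(1)$ at most $\sqrt n$ vertices of $G$ lie in triangles. Fix $G$ with these two properties. The estimate $\Pr[v\in I]\ge1/120$ in Lemma~\ref{lem:dense} holds for each vertex $v$ that lies in no triangle. Thus \eqref{eq:mean} becomes $\E Z\ge 11n/12000-\sqrt n$, which still exceeds $0.0009\,n$ for large $n$. The rest of the proof is unchanged.
\end{proof}

\end{document}
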